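\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lab}{\operatorname{lab}}

\title{Tight Bounds for Conflict-Free Chromatic Guarding\\ of Polygons with Holes and of Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conflict-free chromatic Art Gallery Problem for galleries with obstacles. Colored point guards are to be placed so that every point of the gallery sees some color exactly once, and the number of colors is to be minimized. For simple polygons with $n$ vertices $O(\log n)$ colors suffice (B\"artschi et al., SoCG 2014). The best known lower bound, with or without holes, was $\Omega(\log\log n/\log\log\log n)$ (Hoffmann et al., SoCG 2015).

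We show that for polygons with holes the worst-case number of colors is $\Theta(\log^2 n)$. The lower bound holds even for orthogonal polygons under standard line visibility. The same tight bound holds for polyhedra, even for orthogonal polyhedra homeomorphic to a ball. The main step is to realize a set system from radio broadcasting by lines of sight in such a way that the freedom to place guards anywhere is of no use.
\end{abstract}

\section{Introduction}

How many guards does it take to watch an art gallery? Chv\'atal \cite{Ch} answered this question for simple polygons, and it has since been asked for orthogonal polygons, polygons with holes and polyhedra, see \cite{OR}. In the chromatic versions of the problem the guards are free of charge, but each guard has a color, and colors are expensive. One may think of transmitters and their frequencies. Erickson and LaValle \cite{EL} require that the guards visible from any one point have distinct colors. B\"artschi and Suri \cite{BS} require only that one of these guards has a color which none of the others has. Such a guarding is called \emph{conflict-free}.

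The known bounds concern simple polygons. B\"artschi and Suri showed that $O(\log^2 n)$ colors suffice for $n$ vertices, and B\"artschi, Ghosh, Mihal\'ak, Tschager and Widmayer \cite{BGMTW} improved this to $O(\log n)$. The best lower bound is $\Omega(\log\log n/\log\log\log n)$. It is due to Hoffmann, Kriegel and Willert \cite{HKW}; see also the later version with Suri and Verbeek \cite{HKSVW}. Guards restricted to vertices are treated in \cite{CGHR}.

These upper bounds rest on tree-like decompositions of the polygon, which are not available in the presence of holes or in three dimensions. For polygons with holes there are NP-hardness results for related variants \cite{FFH,II}. We are not aware of any published bounds on the number of colors for polygons with holes or for polyhedra, apart from the lower bound inherited from simple polygons.

Let $\chi^{\rm hol}_{cf}(n)$ and $\chi^{\rm 3D}_{cf}(n)$ be the worst-case numbers of colors for polygons with holes and for polyhedra of size at most $n$. We determine both up to constant factors.
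\begin{enumerate}
\item We prove $\chi^{\rm hol}_{cf}(n)\in\Theta(\log^2 n)$, and the lower bound holds for orthogonal polygons. In particular, polygons with holes need asymptotically more colors than simple polygons.
\item We prove $\chi^{\rm 3D}_{cf}(n)\in\Theta(\log^2 n)$, and the lower bound holds for orthogonal polyhedra homeomorphic to a ball. So the bound of \cite{BGMTW} has no analogue in space.
\end{enumerate}

The problem belongs to the area of conflict-free hypergraph coloring \cite{ELRS,Smo}, where $\log^2 n$ is a familiar order of magnitude. It is the worst case for closed neighborhoods in arbitrary graphs \cite{PT,GST} and for broadcasting in radio networks of radius two \cite{ABLP,BGI}. Our upper bound is a direct adaptation of the sampling argument used there, and our lower bound uses a set system of Alon, Bar-Noy, Linial and Peleg \cite{ABLP}.

The difficulty is in the geometry. It is easy to draw a given hypergraph as a pattern of visibilities between chosen guard positions and chosen test points. But a guard need not stand at a chosen position. It can stand next to a test point and hide from all the others, or it can aim at a single test point through a narrow gap. Our polygon contains many tiny copies of the set system. Every guard that gives one copy a special treatment of this kind is visible from many other copies, and two such guards of the same color cancel each other there. By counting, we find a copy in which the special guards are of no help.

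Section 2 contains the definitions and the set system. Section 3 gives the upper bound. The lower bounds, which are the main contribution, are proved in Section 4. For completeness, the Appendix contains a proof of the lemma that we take from \cite{ABLP}.

\section{Preliminaries}

\subsection{Galleries and conflict-free guarding}

A \emph{gallery} $P$ is a polygon with holes in $\mathbb R^2$ or a polyhedron in $\mathbb R^3$. It is compact and is the closure of its interior. The \emph{size} of a polygon is its number of vertices. The size of a polyhedron is its total number of vertices, edges and faces. A gallery is \emph{orthogonal} if all its edges are parallel to coordinate axes. Points $p,q\in P$ \emph{see} each other if the segment $pq$ is contained in $P$; the segment may touch the boundary. We write $[t]=\{1,\dots,t\}$, and $\log$ is the binary logarithm.

\begin{definition}
A \emph{chromatic guarding} of $P$ with $t$ colors is a finite set $G\subset P$ of guards with a map $\gamma:G\to[t]$. A color is \emph{unique} for $p\in P$ if $p$ sees exactly one guard of that color. The guarding is \emph{conflict-free} if every point of $P$ has a unique color.
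\end{definition}

The numbers $\chi^{\rm hol}_{cf}(n)$ and $\chi^{\rm 3D}_{cf}(n)$ are the least $t$ such that every gallery of size at most $n$ in the respective class has a conflict-free guarding with $t$ colors. In the lower bounds we even allow several guards to occupy the same point.

\subsection{A set system from radio networks}

\begin{lemma}[Alon, Bar-Noy, Linial and Peleg \cite{ABLP}]\label{lem:radio}
Let $M$ be sufficiently large and $t=\lfloor\frac1{200}\log^2M\rfloor$. There is a family $\F$ of at most $M^3$ nonempty subsets of $[M]$ with the following property. For all $A_1,\dots,A_t\subseteq[M]$ there is an $F\in\F$ with $|F\cap A_c|\neq1$ for all $c\in[t]$.
\end{lemma}

The constants are immaterial; these are the ones obtained in the Appendix.

\section{Upper Bound}

We sample guards at all densities, as in \cite{BGI,PT}.

\begin{theorem}\label{thm:upper}
Every gallery of size at most $n$ has a conflict-free guarding with $O(\log^2n)$ colors.
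\end{theorem}

\begin{proof}
Let $d\in\{2,3\}$ be the dimension. The boundary of $P$ lies in the zero sets of at most $n$ affine functions $h_1,h_2,\dots$. Hence $P$ is the union of the closures of $m\in O(n^d)$ open cells of their arrangement. Put $t=\lceil C\log^2n\rceil$ for a large constant $C$. Choose disjoint sets $G_1,\dots,G_t$, each consisting of one point from each of these $m$ cells. The cells are convex, so every point of $P$ sees a point of each $G_c$.

Call two points equivalent if they see the same points of $G_1\cup\dots\cup G_t$. For $g$ in this union, the signs of
\[
h_k(p)\qquad\text{and}\qquad h_l(g)h_k(p)-h_k(g)h_l(p)\qquad\text{for all }k,l
\]
determine which hyperplanes the segment $gp$ meets, and in which order. So they determine the faces of the arrangement that it visits, and therefore whether $g$ sees $p$. Altogether these are $O(tmn^2)$ affine functions of $p$. Thus there are $n^{O(1)}$ equivalence classes, where for large $n$ the exponent does not depend on $C$.

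For each color $c$ independently, choose $j$ uniformly from $\{1,\dots,\lceil\log m\rceil+1\}$. Then make each point of $G_c$ a guard of color $c$ with probability $2^{-j}$, independently. Suppose that $p$ sees $k\ge1$ points of $G_c$. If $j=\lceil\log k\rceil+1$, then $\frac14<k2^{-j}\le\frac12$, and $c$ is unique for $p$ with probability $k2^{-j}(1-2^{-j})^{k-1}\ge\frac18$. So each color is unique for $p$ with probability $\Omega(1/\log n)$, and $p$ has no unique color with probability $n^{-\Omega(C)}$. A union bound over the equivalence classes finishes the proof.
\end{proof}

\section{Lower Bounds}

Fix a sufficiently large $M$, let $t$ and $\F$ be as in Lemma \ref{lem:radio}, and put
\[
L=6M^3,\qquad a=20L+10,\qquad \tau=\frac1{2a}.
\]
We call the elements of $[M]$ \emph{labels} and the members of $\F$ \emph{patterns}. As in \cite{HKW}, we keep track of the multiplicities of colors only at finitely many special points, which we call witnesses.

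The \emph{tilt} of a non-horizontal line, segment or vector is $\Delta x/\Delta y$. Note that if two upward vectors have their tilts in an interval $K$, then so does their sum.

\subsection{Chambers and rows}

Each witness will sit in a room with windows, and its pattern will decide which windows are present. A guard in the room must not be able to hide. For this reason every label controls many irregularly spaced windows. Call the integers $j$ with $|j|\le L$ \emph{slots}.

\begin{lemma}\label{lem:label}
There is a map $\lab$ from the slots to $[M]$ with the following property. For every $i\in[M]$, $x\in[-a,a]$ and $u\in[1,2]$ there are slots $j,j'$, both with label $i$, such that
\[
|x+20uj-20j'|\le10 .
\]
Moreover, every label occurs at a positive slot and at a negative slot.
\end{lemma}

\begin{proof}
Choose the labels independently and uniformly at random. Given $x$ and $u$, put $\varphi(j)=\lfloor x/20+uj+1/2\rfloor$. Let $j$ range over $1,\dots,L/2$ if $x\le0$, and over $-1,\dots,-L/2$ if $x>0$. Then $j'=\varphi(j)$ is a slot and satisfies the inequality.

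The map $\varphi$ is injective because $u\ge1$. Hence each of the $L/2$ sets $\{j,\varphi(j)\}$ meets at most two of the others, and we can select $L/6=M^3$ pairwise disjoint ones. The probability that none of them is labeled entirely with $i$ is at most $(1-M^{-2})^{M^3}\le e^{-M}$.

The map $\varphi$ depends only on the face containing $(x,u)$ in an arrangement of $O(L^2)$ lines. So the total probability of failure is $O(ML^4e^{-M})<1$. For the last assertion, note that the slot $j$ we obtain is positive if $x\le0$ and negative if $x>0$.
\end{proof}

Fix such a labeling. The \emph{chamber} with pattern $F$, centered at the origin, is the union of the following rectangles:
\begin{itemize}
\item the \emph{room} $[-a,a]\times[-1,1]$;
\item for each slot $j$ with $\lab(j)\in F$, the upper \emph{window} $[20j-8,20j+8]\times[1,1+\tau]$, and the lower window obtained from it by reflection in the origin.
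\end{itemize}
The center of a chamber is its \emph{witness}. It is an \emph{$i$-witness} if $i\in F$.

A \emph{block} is a sequence of chambers, one for each pattern, and a \emph{row} is a sequence of $4tM+1$ blocks. We place the witnesses of the row on the $x$-axis, with distance $2a+1$ between consecutive ones. Consider the rectangle that spans $|y|\le1+\tau$ and extends one unit beyond the first and the last room. Remove all chambers from it and take the closure. The components of the result are the \emph{walls} of the row. Every pattern is nonempty, so every chamber has an upper and a lower window. Hence the walls are pairwise disjoint simple orthogonal polygons: rectangles between consecutive windows of a chamber, and I-shaped or C-shaped pieces at the sides of the rooms.

The \emph{strip} of the row is the open set $|y|<1+\tau$. A segment or ray \emph{clears} the row if it avoids the interiors of all its walls. For a slot $j$ let
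\[
K_j=\{\sigma : |\sigma-20j|\le8\ \text{ and }\ |(1+\tau)\sigma-20j|\le8\}.
\]
These are the tilts of the lines from a witness that pass through the two windows of slot $j$, if these windows are present. The $K_j$ are pairwise disjoint closed intervals. Since $\tau a=\frac12$, we have $K_j\supseteq[20j-7,20j+7]$. The next lemma is immediate from the construction.

\begin{lemma}\label{lem:view}
Let $q$ be a witness with pattern $F$. If the segment $qg$ clears the row, then $g$ lies in the chamber of $q$ or outside the strip. If $g$ lies outside the strip, then $qg$ clears the row if and only if its tilt lies in some $K_j$ with $\lab(j)\in F$.
\end{lemma}

An integer $s$ is a \emph{lane tilt with label $i$} if $|s-20j|\le5$ for a slot $j$ with $\lab(j)=i$. In this case $[s-\frac1{10},s+\frac1{10}]\subseteq K_j$. We now show that a guard who sees a witness can also look out of the row along a lane tilt.

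\begin{lemma}\label{lem:escape}
Let $q$ be an $i$-witness, and let $g$ lie in the chamber of $q$ or outside the strip. Then there are a lane tilt $s$ with label $i$ and a direction, up or down, such that every ray from $g$ in this direction with tilt in $[s-\frac1{10},s+\frac1{10}]$ clears the row.
\end{lemma}

\begin{proof}
If $g$ is outside the strip, take any lane tilt with label $i$ and the direction away from the strip. Otherwise let $q$ be the origin. All rays under consideration have tilt at most $a$ in absolute value. So they move horizontally by at most $\frac12$ while $1\le|y|\le1+\tau$.

Suppose that $g$ is in a window, by symmetry an upper one. One of the two vertical sides of this window has distance at least $8$ from $g$. Take a slot $j\neq 0$ with label $i$ whose sign points towards that side. Then $s=20j$ and the upward direction work.

Finally let $g=(x,y)$ be in the room, where by symmetry $y\le0$. Apply Lemma \ref{lem:label} with $u=1-y$, and put $e=20j'-x-20uj$, so that $|e|\le10$. Let $s$ be an integer nearest to $20j+e/(2u)$. Then $|s-20j|\le5$, so $s$ is a lane tilt with label $i$. An upward ray from $g$ with tilt $\sigma\in[s-\frac1{10},s+\frac1{10}]$ reaches height $1$ at abscissa $x+u\sigma$, and
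\[
|x+u\sigma-20j'|\le\frac{|e|}2+u\Bigl(\frac12+\frac1{10}\Bigr)\le6.2 .
\]
Since $6.2+\frac12<8$, the ray leaves through the upper window of slot $j'$. This window is present because $\lab(j')=i$.
\end{proof}

\subsection{The polygon $P_M$}

Put $H=120\,ta$. We use one copy of the row for each of the $aH^2$ points of the grid $[aH]\times[H]$. For a lane tilt $s$, a \emph{lane} of tilt $s$ consists of all rows whose grid points $(x,y)$ have a given value of $x-sy$. Lanes of different tilts are regarded as different, and the label of a lane is the label of its tilt. There are at most $2a$ lane tilts. For each of them $x-sy$ takes at most $2aH$ values. So there are at most $4a^2H$ lanes.

We perturb the grid point of each row $X$ to a \emph{center} $z_X$. A line through two centers is a \emph{connecting line}. We require the following.
\begin{itemize}
\item[(P1)] Any two centers in a lane of tilt $s$ keep their vertical order, and the tilt of their connecting line differs from $s$ by at most $\frac1{20}$.
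\item[(P2)] No three centers are collinear, and no point other than a center lies on three connecting lines.
\item[(P3)] No connecting line is parallel to a line through two wall vertices of the row of Section 4.1. In particular, none is horizontal or vertical. No connecting line has an endpoint of some $K_j$ as its tilt.
\end{itemize}
Condition (P1) holds for every sufficiently small perturbation. Conditions (P2) and (P3) hold outside the zero sets of finitely many nonzero polynomials in the coordinates of the centers. So such centers exist.

Now scale each row by a factor $\varepsilon$ and translate it so that its first witness is at its center. Tilts are not affected. Let $Q$ be a fixed axis-parallel square containing the unit disks around all centers. The polygon $P_M$ is $Q$ minus the interiors of all walls. For small $\varepsilon$ it is an orthogonal polygon with holes. It has $O(t^2M^9)$ rows, $O(tM^4)$ chambers per row and $O(M^3)$ vertices per chamber. Hence its size is at most $M^{17}$.

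It remains to choose $\varepsilon$, together with a radius $\delta$. A point is \emph{near} the row $X$ if its distance from $z_X$ is less than $\delta$. A segment \emph{meets} a row if it meets the bounding rectangle of that row. Witnesses in a row are ordered from left to right. Prefixes and suffixes of this order may be empty or may be the whole sequence.

\begin{lemma}\label{lem:geometry}
One can choose $\delta$ and $\varepsilon$ so that the bounding rectangle of each row $X$ consists of points near $X$, no point is near two rows, and the following hold for every $g\in P_M$.
\begin{itemize}
\item[(a)] If $g$ is near no row, then there are at most four rows $X$ such that some segment from $g$ to a witness of $X$ meets a row other than $X$.
\item[(b)] Let $g$ be near $Y$ and let $X\ne Y$. Then $g$ is outside the strip of $X$, and the segments from $g$ to the witnesses of $X$ meet no third row. Their tilts lie all in the same $K_j$ or all outside $\bigcup_jK_j$. If $X$ and $Y$ are in a common lane of tilt $s$, these tilts lie in $[s-\frac1{10},s+\frac1{10}]$, and the segments point up or down according as $X$ is above or below $Y$.
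\item[(c)] Let $g$ be near $Y$ and let $X\neq Y$. Then the witnesses $q$ of $X$ for which $gq$ clears $Y$ form a prefix or a suffix.
\end{itemize}
\end{lemma}

\begin{proof}
We choose $\delta$ first and then $\varepsilon$, always so small that each row lies in the open $\delta$-disk around its center. The constants hidden in this proof may depend on $M$ and on the centers, but not on $\delta$ or $\varepsilon$.

(b) The endpoints of the segments in question are within $\delta$ of $z_Y$ and $z_X$. For small $\delta$, all assertions therefore follow from (P1)--(P3).

(c) Let $S$ be the segment from the first witness $z_X$ to the last witness of $X$, and let $D$ be the triangle with base $S$ and apex $g$. We first show that $D$ contains at most one wall vertex of $Y$.

The base has length $O(\varepsilon)$ and distance $\Omega(1)$ from $g$, while $Y$ is within distance $2\delta$ of $g$. So every vertex of $Y$ in $D$ has distance $O(\delta\varepsilon)$ from the line $gz_X$. Distinct vertices of $Y$ have distance $\Omega(\varepsilon)$. Two vertices in $D$ would thus span a line that makes an angle $O(\delta)$ with $gz_X$, and hence with $z_Yz_X$. For small $\delta$ this contradicts (P3). Also by (P3), for small $\delta$ no segment $gp$ with $p\in S$ is parallel to an edge.

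Call $p\in S$ \emph{free} if $gp$ clears $Y$. The free points form a closed set. Let $p$ be free. Suppose first that $gp$ contains no vertex of $Y$ other than possibly $g$. Then it can touch a wall of $Y$ only at $g$, and it does not leave $g$ along an edge. So all points of $S$ close to $p$ are free. Suppose next that $gp$ contains a vertex $v\ne g$. Close to $v$, the wall lies on one side of $gp$. So all points of $S$ close to $p$ on the other side are free. This second case occurs for at most one $p$.

Consequently the free set has at most one boundary point in $S$, and it has no isolated point in the interior of $S$. It is therefore an initial or a final part of $S$.

(a) Fix $\delta$ so that (b) and (c) hold and the $\delta$-disks are disjoint. Suppose that (a) fails along a sequence $\varepsilon\to0$. After passing to a subsequence, the five offending rows $X_1,\dots,X_5$ are always the same, as are the rows $Y_k\ne X_k$ that are met, and the points $g$ converge to some $g^*\in Q$. The point $g^*$ has distance at least $\delta$ from all centers, and the segment $g^*z_{X_k}$ contains $z_{Y_k}$ for each $k$. A connecting line contains only two centers. So $g^*$ lies on at least three connecting lines, contrary to (P2).
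\end{proof}

\subsection{Critical guards and saturated rows}

Fix a chromatic guarding of $P_M$ with $t$ colors, in which guards may coincide. Our goal is to find a witness without a unique color.

\begin{definition}
Let $g$ be a guard, $X$ a row, $i$ a label and $c$ a color.
\begin{itemize}
\item The guard $g$ \emph{$i$-reaches} an $i$-witness $q$ of $X$ if it lies outside the strip of $X$, it sees $q$, and the tilt of $qg$ lies in some $K_j$ with $\lab(j)=i$. It \emph{$i$-covers} $X$ if it $i$-reaches all $i$-witnesses of $X$.
\item The row $X$ is \emph{$(c,i)$-saturated} if two guards of color $c$ $i$-cover it.
\item The guard $g$ is \emph{$i$-critical} for $X$ if one of the following holds:
\begin{itemize}
\item[(1)] $g$ is near $X$ and sees an $i$-witness of $X$;
\item[(2)] $g$ is near no row and $i$-reaches some, but not all, $i$-witnesses of $X$.
\end{itemize}
\end{itemize}
\end{definition}

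The critical guards are the ones that might distinguish the witnesses of $X$ in an uncontrolled way. The next lemma shows that they affect many other rows.

\begin{lemma}\label{lem:spread}
Let $g$ be $i$-critical for $X$. Then there are a lane with label $i$ containing $X$ and a side, above or below, such that $g$ $i$-covers all but at most four of the rows of this lane on this side of $X$.
\end{lemma}

\begin{proof}
In case (1), Lemmas \ref{lem:view} and \ref{lem:escape} give a lane tilt $s$ with label $i$ and a direction, say up. Let $X'$ be above $X$ in the lane of tilt $s$ through $X$, and let $q'$ be an $i$-witness of $X'$. By Lemma \ref{lem:geometry}(b), the segment from $g$ to $q'$ points up, has tilt within $\frac1{10}$ of $s$, starts outside the strip of $X'$, and meets no third row. It clears $X$ by Lemma \ref{lem:escape}, and it clears $X'$ by Lemma \ref{lem:view}. So $g$ $i$-covers every such $X'$.

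In case (2), the guard $g$ $i$-reaches a witness $q$ of $X$, with tilt in some $K_j$ where $\lab(j)=i$. By symmetry assume that $g$ is above $q$. Take the lane of tilt $20j$ through $X$. Let $X'$ be below $X$ in this lane, and let $q'$ be an $i$-witness of $X'$. By Lemma \ref{lem:geometry}(b), applied to the point $q$, this point lies above the strip of $X'$ and the vector $q-q'$ has its tilt in $K_j$. Hence $g$ lies above that strip as well, and
\[
g-q'=(g-q)+(q-q')
\]
has its tilt in $K_j$. So $gq'$ clears $X'$ by Lemma \ref{lem:view}. By Lemma \ref{lem:geometry}(a), for all but at most four rows $X'$ none of these segments meets another row.
\end{proof}

\begin{lemma}\label{lem:good}
There is a row $X$ with the following property. For every color $c$ and every label $i$, the row $X$ is $(c,i)$-saturated or no guard of color $c$ is $i$-critical for $X$.
\end{lemma}

\begin{proof}
Suppose not. Then for every row $X$ we can choose $c$, $i$ and a guard $g_X$ of color $c$ such that $g_X$ is $i$-critical for $X$, but $X$ is not $(c,i)$-saturated. Assign to $X$ the triple consisting of $c$ and the lane and side given by Lemma \ref{lem:spread}. The lane determines $i$. There are at most $8ta^2H$ triples, and there are $aH^2=120\,ta^2H>14\cdot8ta^2H$ rows. So some triple is assigned to $15$ rows. By symmetry let its side be ``below''. Number these rows $X_1,\dots,X_{15}$ from top to bottom and write $g_k=g_{X_k}$.

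Suppose that $g_k=g_1$ for some $k>1$. A guard that is near a row can be critical only for that row. So $g_1$ is near no row, and by case (2) of the definition it does not $i$-cover $X_k$. By Lemma \ref{lem:spread} this happens for at most four indices $k$. Hence $g_k\ne g_1$ for some $k\le6$.

Each of $g_1$ and $g_k$ $i$-covers all but at most four of the nine rows $X_7,\dots,X_{15}$. One of these rows is therefore $(c,i)$-saturated, a contradiction.
\end{proof}

\begin{proposition}\label{prop:main}
For every chromatic guarding of $P_M$ with $t$ colors, even if guards may coincide, some witness has no unique color.
\end{proposition}

\begin{proof}
Let $X$ be the row from Lemma \ref{lem:good}. Consider a pair $(c,i)$ for which $X$ is not saturated, and a guard $g$ of color $c$. Then $g$ is not $i$-critical for $X$. We claim that there is a prefix or suffix $I(g,i)$ of the sequence of all witnesses of $X$ such that the $i$-witnesses of $X$ which $g$ $i$-reaches are exactly those in $I(g,i)$. There are three cases.
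\begin{itemize}
\item If $g$ is near $X$, it sees no $i$-witness of $X$, and we take the empty prefix.
\item If $g$ is near no row, it $i$-reaches all $i$-witnesses of $X$ or none of them.
\item Let $g$ be near a row $Y\neq X$. By Lemma \ref{lem:geometry}(b), either no segment from $g$ to a witness of $X$ has its tilt in a $K_j$ with $\lab(j)=i$, or all of them do. In the first case we take the empty prefix. In the second case $g$ $i$-reaches an $i$-witness $q$ of $X$ if and only if $gq$ clears $Y$, and Lemma \ref{lem:geometry}(c) gives the claim.
\end{itemize}

For a witness $q$ of $X$ put
\[
m_{c,i}(q)=\min\bigl\{2,\ |\{g:\gamma(g)=c,\ q\in I(g,i)\}|\bigr\}.
\]
Count the prefixes and the suffixes separately, regarding the empty and the full sequence as prefixes. Both counts are monotone along the row. After truncation at $2$, each of them changes at most twice. So $m_{c,i}$ changes at most four times along the row. If $X$ is $(c,i)$-saturated, define $m_{c,i}$ to be the constant $2$.

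The $tM$ functions $m_{c,i}$ change at no more than $4tM$ places altogether, and there are $4tM+1$ blocks. So there is a block on which all of them are constant. Let $A_c$ be the set of labels $i$ for which $m_{c,i}$ has the value $1$ on this block. By Lemma \ref{lem:radio} there is a pattern $F$ with $|F\cap A_c|\ne1$ for all $c\in[t]$. Let $q$ be the witness with pattern $F$ in this block, and let $c$ be any color.

If $m_{c,i}(q)=2$ for some $i\in F$, then $q$ sees at least two guards of color $c$.

Otherwise $X$ is not $(c,i)$-saturated for any $i\in F$. Since $F\ne\emptyset$, the choice of $X$ implies that no guard of color $c$ near $X$ sees $q$. By Lemma \ref{lem:view}, every guard of color $c$ that sees $q$ then $i$-reaches $q$ for exactly one $i\in F$. So the number of these guards is
\[
\sum_{i\in F}m_{c,i}(q)=|F\cap A_c|\neq1 .
\]
In both cases $c$ is not unique for $q$.
\end{proof}

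\begin{theorem}\label{thm:holes}
We have $\chi^{\rm hol}_{cf}(n)\in\Theta(\log^2n)$. The lower bound holds for orthogonal polygons with holes.
\end{theorem}

\begin{proof}
For large $n$ take $M=\lfloor n^{1/17}\rfloor$. Then $P_M$ has size at most $n$. By Proposition \ref{prop:main} it needs more than $t\in\Omega(\log^2n)$ colors. Theorem \ref{thm:upper} gives the upper bound.
\end{proof}

\subsection{Polyhedra}

The prism over $P_M$ has large genus. To obtain a ball we join its parts by a basement, which the witnesses cannot see.

\begin{theorem}\label{thm:space}
We have $\chi^{\rm 3D}_{cf}(n)\in\Theta(\log^2n)$. The lower bound holds for orthogonal polyhedra homeomorphic to a ball.
\end{theorem}

\begin{proof}
The upper bound is again Theorem \ref{thm:upper}. For the lower bound, choose for every witness $q$ of $P_M$ a small axis-parallel square $D_q$ centered at $q$ in the interior of its room. From the box $Q\times[-2,1]$ remove the prism $W\times[-1,1]$ for every wall $W$ and the pedestal $D_q\times[-2,0]$ for every witness $q$. Let $P'_M$ be the closure of what remains.

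The removed prisms are pairwise disjoint, and their bases are simple polygons. Each of them meets the boundary of the box in just one of its two bases. So $P'_M$ is a box with disjoint pits in its top and its bottom. It is an orthogonal polyhedron of size $O(M^{17})$, homeomorphic to a ball.

The point $(q,0)$ lies in the middle of the top face of its pedestal, so it sees no point with $z<0$. The part of $P'_M$ with $z\ge0$ is $P_M\times[0,1]$. Hence $(q,0)$ sees a point $(g,z)\in P'_M$ if and only if $z\geq0$ and $q$ sees $g$ in $P_M$.

Given a conflict-free guarding of $P'_M$, discard the guards with $z<0$ and project the others to the plane. We obtain a chromatic guarding of $P_M$, possibly with coinciding guards, in which every witness has a unique color. By Proposition \ref{prop:main} it uses more than $t\in\Omega(\log^2M)$ colors.
\end{proof}

\section{Conclusions}

For polygons with holes and for polyhedra, the worst-case number of colors in a conflict-free guarding has the order $\log^2n$. This is also the order for closed neighborhoods in arbitrary graphs. Neither orthogonality nor, in space, genus zero reduces it.

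Our polygons have polynomially many holes. They show that $\Omega(\log^2h)$ colors can be necessary with $h$ holes, but they do not determine the joint dependence on $n$ and $h$ when $h$ is much smaller than $n$. In particular, our construction gives no new bound for simple polygons. It would be interesting to know whether $O(\log n+\log^2h)$ colors always suffice.

\appendix
\section{Proof of Lemma \ref{lem:radio}}

We follow the method of \cite{ABLP}. Let $J=\{3,\dots,\lfloor\frac12\log M\rfloor\}$, so that $|J|\ge\frac13\log M$ for large $M$. Draw a random set $F$ as follows. Choose $j\in J$ uniformly, put $\theta=2^j$, and include each element of $[M]$ independently with probability $4/\theta\le\frac12$.

Fix $A_1,\dots,A_t$. Call $F$ \emph{good} if it is nonempty and $|F\cap A_c|\neq1$ for all $c$. We show that $F$ is good with probability at least $1/M$. This suffices. Indeed, $M^3$ independent samples then contain no good set with probability at most $e^{-M^2}$, and there are only $2^{tM}$ choices of $A_1,\dots,A_t$. So we can take for $\F$ the nonempty sets among suitable $M^3$ samples.

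Number the sets greedily, so that $A_c$ minimizes
\[
a_c=|A_c\setminus(A_1\cup\dots\cup A_{c-1})|
\]
among the sets not yet numbered. Put $b_c=\max\{1,a_1,\dots,a_c\}$. Fix $\theta$, let $r$ be the number of indices $c$ with $b_c\le\theta$, and let $Z=A_1\cup\dots\cup A_r$. Then $|Z|\le\sum_{c\le r}b_c\le t\sqrt M\le M/2$. For $c>r$ we have $b_c=a_d$ for some $d$ with $r<d\le c$. The greedy choice of $A_d$ therefore gives $|A_c\setminus Z|\ge b_c>\theta$.

The set $F$ is good if all of the following events occur. We use $1-x\ge e^{-2x}$ for $0\le x\le\frac12$.
\begin{itemize}
\item $F\cap Z=\emptyset$. This has probability at least $\exp(-8\sum_{c\le r}b_c/\theta)$.
\item $F\setminus Z\ne\emptyset$. This has probability at least $\frac12$.
\item For each $c>r$, $|F\cap(A_c\setminus Z)|\ge2$. This count has mean $\mu\ge4b_c/\theta>4$ and variance at most $\mu$. By Chebyshev's inequality it is at most $1$ with probability at most $\mu/(\mu-1)^2\le2/\mu\le\theta/(2b_c)$. So the event has probability at least $\exp(-\theta/b_c)$.
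\end{itemize}
The first event is independent of the others, and the others are increasing. By Harris's inequality, increasing events in a product space are positively correlated. So, given $\theta$, the set $F$ is good with probability at least
\[
\tfrac12\exp\Bigl(-8\sum_{c=1}^t\min\{b_c/\theta,\ \theta/b_c\}\Bigr).
\]
For each $c$, the sum of $\min\{b_c/2^j,2^j/b_c\}$ over $j\in J$ is at most $4$. Hence for some $j\in J$ the sum in the exponent is at most $4t/|J|\le0.06\log M$. Altogether, $F$ is good with probability at least
\[
\frac1{2|J|}\exp(-0.48\log M)\ge\frac{M^{-0.7}}{\log M}\ge\frac1M
\]
for large $M$. \qed

\end{document}
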